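\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\ee{{\mathcal E}}
\def\hh{{\mathcal H}}
\def\kk{{\mathcal K}}
\def\uu{{\mathcal U}}
\def\ffi{\varphi}
\def\eps{\varepsilon}
\def\vol{\mathrm{vol}}
\renewcommand{\Re}{\mathrm{Re}\,}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{mth}[lemma]{Main Theorem}
\newenvironment{notation}{\vskip2pt\noindent\textit{Notation.}\ }{\vskip2pt}
\numberwithin{equation}{section}

\begin{document}

\title[Bounded harmonic functions on pseudoconvex domains]
{The Poisson boundary of the K\"ahler--Einstein metric on smooth pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on every bounded pseudoconvex domain with smooth boundary, the bounded harmonic functions of the complete K\"ahler--Einstein metric are exactly the Poisson integrals of bounded functions on the strictly pseudoconvex part of the boundary. No finite type condition is needed. The main step is to show that the Brownian motion of the metric almost surely converges to a strictly pseudoconvex point.
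\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb B$ be the unit ball of $\C^n$. The Poisson--Szeg\"o integrals of bounded functions on $\partial\mathbb B$ are the bounded functions annihilated by the invariant Laplacian. This class has four properties:
\begin{itemize}
\item[(a)] it contains the real parts of bounded holomorphic functions;
\item[(b)] it consists of Poisson integrals over the Shilov boundary;
\item[(c)] it is invariant under biholomorphisms;
\item[(d)] it is defined by second order differential equations.
\end{itemize}
Damek, Hulanicki and Penney \cite{DHP} put forward this list as what one should ideally ask of ``harmonic'' functions on a bounded domain. On symmetric domains of tube type, the Hua-harmonic functions form such a class \cite{Hua,JK}. Their boundary regularity was studied by Bonami, Buraczewski, Damek, Hulanicki and Jaming \cite{BBDHJ}, whose paper is our starting point; see also \cite{CL}. That work depends on having both a Poisson formula and a second order system, and its authors point to the lack of such a system as the obstacle to treating other domains.

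\smallskip

Our purpose is to show that a class with all four properties exists on every smoothly bounded pseudoconvex domain, and that it is defined by a single equation. Let $\Omega\subset\C^n$, $n\geq2$, be a bounded pseudoconvex domain with $C^\infty$ boundary. By Cheng--Yau and Mok--Yau \cite{CY2,MY}, it has a unique complete K\"ahler--Einstein metric $g=(\ffi_{j\bar k})$, normalized by
\begin{equation}\label{MA}
\det(\ffi_{j\bar k})=e^{(n+1)\ffi}\ \mbox{ in }\Omega,\qquad \ffi\to+\infty\ \mbox{ at }\partial\Omega .
\end{equation}
We call a function \emph{harmonic} if it is annihilated by the Laplacian
$$
L=\sum_{j,k}g^{j\bar k}\frac{\partial^2}{\partial z_j\partial\bar z_k}.
$$
On the ball, $L$ is the invariant Laplacian. Bounded harmonic functions clearly satisfy (a), (c) and (d), so the question is (b). Let $\sigma$ be the surface measure of $\partial\Omega$ and let $\Sigma\subset\partial\Omega$ be the set of strictly pseudoconvex points. The Shilov boundary of $\Omega$ is $\overline\Sigma$ (see \cite{HS,Ba}).

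\smallskip

{\bf Main Theorem.} {\it Let $\Omega$ be a bounded pseudoconvex domain with smooth boundary. There is a positive kernel $P$ on $\Omega\times\Sigma$ such that
$$
u(z)=\int_\Sigma P(z,\zeta)f(\zeta)\,d\sigma(\zeta)
$$
defines an isometry $f\mapsto u$ of $L^\infty(\Sigma,\sigma)$ onto the space of bounded harmonic functions. The function $u$ has admissible limit $f$ almost everywhere on $\Sigma$.}

\smallskip

A fuller statement is Theorem \ref{mainth}. It shows that the Dirichlet problem for $L$ is uniquely solvable with data given on $\Sigma$ alone. The weakly pseudoconvex points carry no harmonic measure, even when they fill an open part of $\partial\Omega$, or a subset of $\overline\Sigma$ of positive area.

\smallskip

For strictly pseudoconvex domains, where the metric is asymptotic to that of the ball, results of this kind are known; see Ancona \cite{An}, Graham and Lee \cite{GL} and Arai \cite{Ar}. On weakly pseudoconvex domains, Debiard and Gaveau \cite{DG} and Kaneko and Taniguchi \cite{KT}, following Malliavin \cite{Ma}, studied the Shilov boundary through diffusions built from an auxiliary defining or exhaustion function. These diffusions depend on that choice. Demailly's pluriharmonic measures \cite{De} are invariant, and are carried by $\Sigma$ when $\Omega$ has a plurisubharmonic defining function, but they come from a nonlinear equation. To our knowledge, the Main Theorem is new even for domains of finite type in $\C^2$.

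\smallskip

The difficulty is that no description of $g$ is available near a general weakly pseudoconvex point. We do without one. Differentiating (\ref{MA}) in a constant direction $\nu$ gives
\begin{equation}\label{eigen}
L(\partial_\nu\ffi)=(n+1)\,\partial_\nu\ffi .
\end{equation}
Guided by this identity, we construct positive supersolutions of $L-(n+1)$ that grow almost like the inverse of the distance to the boundary. Together with the reversibility of Brownian motion, they show that along a typical path the volume form of $g$ blows up at the same rate as in the ball. This forces the Levi form to be nondegenerate at the end of the path.

Two ideas are borrowed. The coupling in Section \ref{secmono} is in the spirit of Gaveau's control approach to the Monge--Amp\`ere equation \cite{Ga} and of Krylov's quasiderivatives \cite{Kr}. The use of time reversal in Section \ref{secspeed} goes back to Lyons and Zheng \cite{LZ}. Equation (\ref{MA}) is essential to the proof, and we make no claim about the Bergman metric.

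\smallskip

Section \ref{local} contains the preliminaries and the analysis near $\Sigma$, which is done with barriers. In Section \ref{global} we show that the rest of the boundary is negligible, prove the Main Theorem and discuss its optimality. A computation on the Levi form is left to the appendix.

\section{The theorem near strictly pseudoconvex points}\label{local}

\subsection{Preliminaries on the boundary}

Let $\rho$ be a smooth defining function of $\Omega$ that equals the signed distance to $\partial\Omega$ near the closure of a thin two-sided collar $\uu$ of $\partial\Omega$. We put $\delta=-\rho$ and may assume that $\delta<1$. On $\uu$, let $\pi$ be the nearest point projection to $\partial\Omega$, so that $\partial\rho_z=\partial\rho_{\pi(z)}$. The outward unit normal at $\zeta\in\partial\Omega$ is $\nu(\zeta)$.

\begin{notation}
We write $\hh u_z(X)=\sum u_{j\bar k}(z)X_j\overline X_k$ for the complex Hessian. The smallest eigenvalue of $\hh\rho_\zeta$ on $\ker\partial\rho_\zeta$ is $\ell(\zeta)$. Thus $\ell$ is a nonnegative Lipschitz function on $\partial\Omega$, and $\Sigma=\{\ell>0\}$. The letters $c,C$ stand for positive constants, and $A\approx B$ means $cB\leq A\leq CB$.
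\end{notation}

For $\zeta\in\partial\Omega$ and $z\in\overline\Omega$, let
$$
d(\zeta,z)=|\partial\rho_\zeta(z-\zeta)|+|z-\zeta|^2 .
$$
This is a quasi-distance on $\partial\Omega$. Its balls $B(\zeta,\eps)\subset\partial\Omega$ have measure $\approx\eps^n$ for small $\eps$, so the Lebesgue differentiation theorem holds for them. An \emph{admissible limit} at $\zeta$ is a limit within each of the regions $\{z\in\Omega: d(\zeta,z)<A\delta(z)\}$.

Each $\zeta\in\partial\Omega$ is the origin of \emph{special coordinates} $w=(w',w_n)$. They are obtained by a translation, a unitary map and a shear that adds to $w_n$ a holomorphic quadratic form in $w'$, chosen so that for $|w|\leq1$, uniformly in $\zeta$,
\begin{equation}\label{special}
\rho=\Re w_n+\sum_{j<n}\ell_j|w_j|^2+O\bigl(|w_n||w|+|w'|^3\bigr),\qquad d(\zeta,\cdot)\approx|w_n|+|w'|^2 .
\end{equation}
Here $\ell(\zeta)=\ell_1\leq\dots\leq\ell_{n-1}$. The Jacobian has modulus one, and the point $\zeta-t\nu(\zeta)$ has coordinates $(0,-t)$.

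\subsection{Preliminaries on the metric}

Fix a smooth $g$-orthonormal frame $E_1,\dots,E_n$ of $(1,0)$-vectors on $\Omega$. For a real function $u$,
$$
Lu=\sum_k\hh u(E_k),\qquad\mbox{and we set}\qquad
\Gamma(u)=\sum_k|\partial u(E_k)|^2,\qquad q=\sum_k|E_k|^2 ,
$$
where $|\cdot|$ is always the Euclidean norm. Then $L(F(u))=F'(u)Lu+F''(u)\Gamma(u)$, $L\ffi=n$ and $L|z|^2=q$. The operator $L$ is symmetric for $d\vol=e^{(n+1)\ffi}dz$, where $dz$ is Lebesgue measure.

We use the following known results.
\begin{itemize}
\item[---] \emph{The gradient estimate} \cite{CY1}. Since $g$ is complete and has constant Ricci curvature, a positive harmonic function $u$ on a $g$-ball of radius $R$ satisfies $\Gamma(\log u)\leq C(1+R^{-2})$ at the center. Harnack's inequality follows.
\item[---] \emph{The Diederich--Forn\ae ss theorem} \cite{DF}. There are a smooth defining function $\rho_1$ and $a\in(0,\frac12]$ such that $-(-\rho_1)^{2a}$ is plurisubharmonic. Hence $\Theta=(-\rho_1)^a$ satisfies
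\begin{equation}\label{DF}
\Theta\approx\delta^a,\qquad L\Theta\leq-\Theta\,\Gamma(\log\Theta).
\end{equation}
\item[---] \emph{Gontard's theorem} \cite[Theorem 1]{Go}, which sharpens a result of Bland \cite{Bl}. The function $e^{-\ffi}$ is of class $C^{n+1}$ up to the boundary near each point of $\Sigma$.
\end{itemize}

\begin{lemma}\label{basic}
On $\Omega$ we have $q\leq C$, $-C\leq\ffi\leq\log(1/\delta)+C$ and $|\nabla\ffi|\leq C\delta^{-n}$. Moreover, near $\partial\Omega$,
\begin{equation}\label{volume}
e^{(n+1)\ffi}\leq C\delta^{-n-1}\bigl(\ell\circ\pi+\delta^{1/3}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The gradient estimate for the functions $C+\Re z_j$ gives $q\leq C$. So the eigenvalues of $(\ffi_{j\bar k})$ are bounded away from zero, and $\ffi\geq-C$.

Let $\delta=\delta(z)$ be small. In special coordinates at $\pi(z)$, consider the ellipsoid with center $z$ and semi-axes
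$$
r_1=c\,\delta^{1/2}(\ell_1+\delta^{1/3})^{-1/2}\leq c\,\delta^{1/3},\qquad r_j=c\,\delta^{1/2}\ \ (1<j<n),\qquad r_n=c\,\delta .
$$
By (\ref{special}), it is relatively compact in $\Omega$ if $c$ is small. On it, (\ref{MA}) is solved by
$$
\ffi_0=-\log\Bigl(1-\sum|w_j-w_j(z)|^2/r_j^2\Bigr)-\tfrac2{n+1}\sum\log r_j .
$$
At a maximum point of $\ffi-\ffi_0$ we have $\hh\ffi\leq\hh\ffi_0$, and the equation gives $\ffi\leq\ffi_0$ there, hence everywhere. At the center this is (\ref{volume}), and the upper bound for $\ffi$ follows.

The lower bound for the eigenvalues and the upper bound for their product give $0\leq\sum\ffi_{j\bar j}\leq C\delta^{-n-1}$. The interior gradient estimate for the Euclidean Poisson equation, on a ball of radius $c\delta$, now gives $|\nabla\ffi|\leq C\delta^{-n}$.
\end{proof}

\subsection{Brownian motion}

The diffusion with generator $L$ solves $dZ=\sum E_k(Z)\,dW_k$, where the $W_k$ are independent complex Brownian motions with $\E|W_k(t)|^2=t$. It has infinite lifetime, because $g$ is complete with Ricci curvature bounded below \cite{Ya}. We write $\P_z$ and $\E_z$ when $Z_0=z$. For smooth $u$, the process $u(Z_t)-\int_0^tLu(Z)$ is a local martingale with quadratic variation $2\int_0^t\Gamma(u)(Z)$.

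Since $\Theta$ is positive, nonconstant and superharmonic, $L$ has a minimal positive Green function $G$. It is symmetric, and $\E_z\int_0^\infty u(Z_t)\,dt=\int G(z,\cdot)u\,d\vol$ for $u\geq0$. By the maximum principle, $G(z,\cdot)\leq C_z\Theta$ outside a neighborhood of $z$.

\begin{lemma}\label{BM}
Let $Q_t=\int_0^tq(Z)$.
\begin{enumerate}
\item[(i)] Almost surely $Z_t$ converges to a point $Z_\infty\in\partial\Omega$. There is $c>0$ with $\E_ze^{cQ_\infty}\leq2$ for all $z$.
\item[(ii)] $\E_z\sup_{s\leq t}|\log\delta(Z_s)|^2\leq C_z(1+t)^2$, and $\E_z\ffi(Z_t)=\ffi(z)+nt$.
\end{enumerate}
\end{lemma}

\begin{proof}
The process $Z$ is a bounded martingale. So it converges, and $\E_zQ_\infty\leq C$ for all $z$. Khasminskii's lemma gives the exponential moment. Since $q$ is continuous and positive, $Z_\infty\notin\Omega$.

Let $\eta$ be smooth on $\Omega$ and equal to $-\log G(z,\cdot)$ outside a compact neighborhood of $z$. There $L\eta=\Gamma(\eta)$, so $L\eta$ and $\Gamma(\eta)$ are bounded by the gradient estimate. Also $\log(1/\delta)\leq C(1+|\eta|)$. Doob's inequality gives the first part of (ii). By Lemma \ref{basic}, the local martingale $\ffi(Z_t)-nt$ is then a martingale.
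\end{proof}

The \emph{harmonic measure} $\omega_z$ is the law of $Z_\infty$ under $\P_z$. By the Markov property, $z\mapsto\int f\,d\omega_z$ is harmonic for bounded Borel $f$. In the next lemma it matters that $C$ depends only on $\Omega$.

\begin{lemma}\label{peak}
Let $z\in\Omega\cap\uu$, $\zeta=\pi(z)$, $\ell=\ell(\zeta)$ and $1\leq K\leq\ell^3/\delta(z)$. Then
$$
\P_z\Bigl\{\sup_td(\zeta,Z_t)>K\delta(z)/\ell\Bigr\}\leq CK^{-1/2}.
$$
\end{lemma}

\begin{proof}
Take special coordinates at $\zeta$ and put $F=-w_n$. For $c_0$ small, (\ref{special}) gives
$$
\Re F>\tfrac12\ell|w'|^2-\tfrac12|F|\qquad\mbox{on }\Omega\cap\{|w|\leq c_0\ell\}.
$$
On this set, therefore, $F\neq0$, $|\arg F|<2\pi/3$ and $|w|^2+d(\zeta,\cdot)\leq C|F|/\ell$. Let
$$
O=\Omega\cap\{|w|<c_0\ell,\ |F|<c_1K\delta(z)\}.
$$
If $c_1$ is small, then $\overline O$ misses the sphere $|w|=c_0\ell$, and $d(\zeta,\cdot)\leq K\delta(z)/\ell$ on $O$. We may assume that $c_1K>1$, so that $z\in O$. The function $\Re F^{1/2}$ is pluriharmonic on $O$, is at least $\frac12|F|^{1/2}$, and equals $\delta(z)^{1/2}$ at $z$. By optional stopping, $Z$ leaves $O$ with probability at most $2(c_1K)^{-1/2}$.
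\end{proof}

\subsection{The Green function near $\Sigma$}

For the rest of this section, $\kk$ is a compact subset of $\Sigma$, and constants may depend on it. Put $r=e^{-\ffi}$. Equation (\ref{MA}) reads
$$
(-1)^n\det\begin{pmatrix}r&r_{\bar k}\\ r_j&r_{j\bar k}\end{pmatrix}=1 .
$$
With Gontard's theorem, this shows that $-r$ is a $C^3$ defining function near $\kk$. There $-\hh r(X)\geq c|X|^2-C|\partial r(X)|^2$. Since $g=|\partial r|^2/r^2-\hh r/r$, we obtain near $\kk$
\begin{equation}\label{asym}
g(X)\approx\frac{|X|^2}{\delta}+\frac{|\partial\rho(X)|^2}{\delta^2},\qquad
d\vol\approx\frac{dz}{\delta^{n+1}},\qquad\Gamma(\log r)=1+O(\delta).
\end{equation}
In particular $q\leq C\delta$, $\Gamma(\delta)\approx\delta^2$ and, by (\ref{DF}), $L\Theta\leq-c\Theta$. As $L\log r=-n$, we also have
\begin{equation}\label{power}
Lr^s=\bigl(s(s-n)+O(\delta)\bigr)r^s .
\end{equation}

Let $\pi(z)\in\kk$ with $\delta(z)$ small. Let $S_z$ be the closed $g$-ball about $z$ of a fixed small radius, chosen so that $\frac34\leq\delta/\delta(z)\leq\frac54$ on the double ball. By (\ref{DF}) and It\^o's formula, $\int G(z,\cdot)(-L\Theta)\,d\vol\leq\Theta(z)$. So the integral of $G(z,\cdot)$ over the double ball is bounded. By (\ref{asym}), Harnack's inequality and the maximum principle,
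\begin{equation}\label{Gcrude}
G(z,w)\leq C\bigl(\delta(w)/\delta(z)\bigr)^a\qquad\mbox{for $w$ outside the interior of }S_z .
\end{equation}

\begin{lemma}\label{green}
Let $\pi(w)\in\kk$.
\begin{enumerate}
\item[(i)] If $\pi(z)\in\kk$, $\delta(z)$ is small and $\delta(w)\leq\delta(z)/2$, then $G(z,w)\leq C(\delta(w)/\delta(z))^n$.
\item[(ii)] For fixed $z\in\Omega$ and small $\delta(w)$, we have $G(z,w)\geq c_z\delta(w)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\zeta\in\kk$ and let $\theta=|\cdot-\zeta|$. We work in $\{\theta\leq\theta_0,\ \delta\leq\delta_0\}$, with $\theta_0$ and then $\delta_0$ small. By (\ref{asym}) and (\ref{power}),
$$
L(\theta^{2n+2}r^a)\leq r^a\bigl(-c\theta^{2n+2}+C\theta^{2n+1}\delta^{1/2}+C\theta^{2n}\delta\bigr)\leq C\delta^{n+1}.
$$
Also $Lr^n=O(\delta^{n+1})$ and $Lr^{n+1/2}\geq c\delta^{n+1/2}$. Hence the functions
$$
\psi_\pm=r^n\mp r^{n+1/2}\pm\theta^{2n+2}r^a
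$$
satisfy $L\psi_+\leq0\leq L\psi_-$. Both vanish on $\partial\Omega$ and are $\approx\delta^n$ on the normal through $\zeta$. We have $\psi_+\geq c\delta^n$ everywhere, while $\psi_+\geq c\delta^a$ and $\psi_-\leq0$ where $\theta=\theta_0$.

By (\ref{Gcrude}), the inequality $G(z,\cdot)\leq C\delta(z)^{-n}\psi_+$ holds on the boundary of $\{\theta<\theta_0,\ 0<\delta<\delta(z)/2\}$. So it holds inside, which gives (i). For (ii), take $\delta_0<\delta(z)$. Then $G(z,\cdot)\geq c_z\psi_-$ on the boundary of $\{\theta<\theta_0,\ 0<\delta<\delta_0\}$, and hence inside.
\end{proof}

\subsection{Harmonic measure and boundary values on $\Sigma$}

\begin{proposition}\label{ac}
For each $z\in\Omega$, we have $c_z\sigma\leq\omega_z\leq C_z\sigma$ on $\kk$. If $\pi(z)\in\kk$ and $\delta(z)$ is small, then $\omega_z\leq C\delta(z)^{-n}\sigma$ on $\kk$.
\end{proposition}

\begin{proof}
We begin with the last assertion. Let $F\geq0$ be smooth on $\partial\Omega$ and supported in a fixed compact neighborhood of $\kk$ in $\Sigma$. Let $\chi$ be smooth, with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. For $\eps<\delta(z)/2$, put $\Phi=(F\circ\pi)\chi(\delta/\eps)$. By (\ref{asym}),
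$$
|L\Phi|\leq C(F\circ\pi)\mathbf 1_{\{\eps/2\leq\delta\leq\eps\}}+C_F\,\delta^{1/2}\mathbf 1_{\{\delta\leq\eps\}}.
$$
Since $\Phi(z)=0$, It\^o's formula and Lemma \ref{green}, applied to the larger compact set, give
$$
\int F\,d\omega_z\leq\int G(z,\cdot)|L\Phi|\,d\vol\leq\delta(z)^{-n}\Bigl(C\int F\,d\sigma+C_F\,\eps^{1/2}\Bigr).
$$
Let $\eps\to0$. The upper bound for arbitrary $z$ follows from Harnack's inequality.

For the lower bound, let $\zeta\in\kk$ and $y=\zeta-\eps\nu(\zeta)$, with $\eps$ small. By Lemma \ref{peak}, there is a fixed $A$ with $\omega_y(B(\zeta,A\eps))\geq\frac12$. So the harmonic function $z\mapsto\omega_z(B(\zeta,A\eps))$ is at least $c$ on $S_y$. By (\ref{Gcrude}) and the maximum principle, it is at least $cG(\cdot,y)$ outside $S_y$. Lemma \ref{green} now gives $\omega_z(B(\zeta,A\eps))\geq c_z\eps^n$. Let $E\subset\kk$ be compact and let $O\supset E$ be open. For small $\eps$, Fubini's theorem gives
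$$
c_z\eps^n\sigma(E)\leq\int_E\omega_z\bigl(B(\zeta,A\eps)\bigr)\,d\sigma(\zeta)\leq C\eps^n\omega_z(O).
$$
The regularity of the two measures completes the proof.
\end{proof}

\begin{proposition}\label{tail}
Let $u$ be bounded and harmonic, and let $u_\infty=\lim u(Z_t)$. On the event $\{Z_\infty\in\Sigma\}$,
$$
u\bigl(Z_\infty-\eps\nu(Z_\infty)\bigr)\longrightarrow u_\infty\qquad\mbox{in probability as }\eps\to0 .
$$
\end{proposition}

\begin{proof}
Let $Y_\eps$ be the position of $Z$ at the first time that $\delta(Z)=\eps$, and let $Y'_\eps=Z_\infty-\eps\nu(Z_\infty)$. Fix $\kappa>0$. By Lemma \ref{peak} and the strong Markov property, there are $\kk$ and $A$ such that, for small $\eps$,
$$
\pi(Y_\eps)\in\kk\qquad\mbox{and}\qquad d(\pi(Y_\eps),Z_\infty)\leq A\eps
$$
on $\{Z_\infty\in\Sigma\}$, apart from an event of probability at most $\kappa$. In this case the $g$-distance from $Y_\eps$ to $Y'_\eps$ is at most some $R=R(\kk,A)$. To see this, move both points along their normals to the depth $CA\eps$, join them by a segment, and use (\ref{asym}).

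For each constant $b$, the function $y\mapsto\E_y|u_\infty-b|$ is harmonic and is at least $|u(y)-b|$. Apply Harnack's inequality to it, with $b=u(Y_\eps)$. In the above case this gives
$$
|u(Y'_\eps)-u(Y_\eps)|\leq C_R\,\E\bigl[\,|u_\infty-u(Y_\eps)|\ \big|\ Y_\eps\bigr].
$$
Since $u(Y_\eps)\to u_\infty$ boundedly, the right side tends to $0$ in $L^1$. As $\kappa$ is arbitrary, the proposition follows.
\end{proof}

\section{The main theorem on weakly pseudoconvex domains}\label{global}

It remains to show that $Z_\infty\in\Sigma$ almost surely. Sections \ref{secnot} to \ref{secspeed} are devoted to this.

\subsection{Further notation}\label{secnot}

For $z\in\uu$, let $N_z=2\nu(\pi(z))$, so that $\partial\rho_z(N_z)=1$. We extend the Levi form to all $z\in\uu$ and $X\in\C^n$ by
$$
\Lambda_z(X)=\hh\rho_{\pi(z)}\bigl(X-\partial\rho_z(X)N_z\bigr)\geq0 .
$$
For $z,w\in\uu$, define a complex linear map $A=A(z,w)$ by
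$$
AX=X+\bigl(\partial\rho_z(X)-\partial\rho_w(X)\bigr)N_w .
$$
Then $\partial\rho_w\circ A=\partial\rho_z$ and $\|A-I\|\leq C|z-w|$. Finally, for small $\eps$, we put
$$
\ee=\sum_k\Lambda(E_k)+\Gamma(\delta),\qquad b_\eps=\frac{4\delta}\eps-\frac{\delta^2}{\eps^2}\qquad\mbox{on }\{0<\delta\leq\eps\}.
$$
There $0\leq b_\eps\leq3$, and Lemma \ref{levi} in the appendix gives
\begin{equation}\label{barrier}
Lb_\eps\leq-\eps^{-1}\ee+Cq,\qquad Lb_\eps\leq-\eps^{-2}\Gamma(\delta)+Cq .
\end{equation}

\subsection{Almost monotonicity of the potential}\label{secmono}

If a translation maps a domain into itself, it decreases the potential. No such translation exists for $\Omega$, but we have the following substitute.

\begin{proposition}\label{mono}
There is $\beta>0$ with the following property. Let $\kappa>0$, $z\in\Omega\cap\uu$ and $d\rho_z(v)\leq-\kappa|v|$, with $|v|$ small in terms of $\kappa$. Then
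$$
\ffi(z+v)\leq\ffi(z)+C_\kappa|v|^\beta .
$$
\end{proposition}

\begin{proof}
Put $s=|v|$, $\gamma=1/(24n)$ and $\eps=s^{6\gamma}$, so that $\eps^{-n}=s^{-1/4}$. If $\delta(z)\geq\eps$, the gradient bound of Lemma \ref{basic} gives the result. Assume that $\delta(z)<\eps$.

Start $Z$ at $z$ and define a second process by
$$
dY=A(Z,Y)\,dZ,\qquad Y_0=z+v .
$$
Let $V=Y-Z$, $h=\rho(Z)-\rho(Y)$ and $D=\ffi(Y)-\ffi(Z)$. Then $|V_0|=s$ and $h_0\geq\kappa s/2$. Let $C_1$ be a large constant depending only on $\Omega$. Let $\tau$ be the first time at which one of the following occurs:
$$
\mbox{(1) }\delta(Z)=\eps,\qquad\mbox{(2) }e^{C_1Q}=s^{-\gamma/2},\qquad\mbox{(3) }|V|=s^{1-\gamma},\qquad\mbox{(4) }h=s^{1+\gamma}.
$$
Up to time $\tau$, both processes lie in $\Omega\cap\uu$, and $\delta(Y)\geq h\geq s^{1+\gamma}$. So $D\leq C\log(1/s)$ by Lemma \ref{basic}.

The drift of $\ffi(Y)$ is $\sum_k\hh\ffi_Y(AE_k)$. This is the trace of a positive matrix whose determinant is $|\det A|^2e^{(n+1)D}$, by (\ref{MA}). The trace is at least $n$ plus the logarithm of the determinant, and $\ffi(Z)$ has drift $n$. Thus the drift of $D$ is at least $(n+1)(D-Cs^{1-\gamma})$. Stopped at $\tau$, the process $e^{-(n+1)t}(D_t-Cs^{1-\gamma})$ is therefore a local submartingale that is bounded above. It follows that
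$$
D_0\leq Cs^{1-\gamma}+\E\bigl[D_\tau^+;\ \tau<\infty\bigr].
$$
In case (1), the gradient bound gives $D_\tau\leq Cs^{3/4-\gamma}$. So it suffices to show that each of the other cases has probability at most a constant times a positive power of $s$. For case (2), this is Lemma \ref{BM}(i).

The drift of $|V|^2$ is $\sum|(A-I)E_k|^2\leq C_1|V|^2q$. So $|V|^2e^{-C_1Q}$ is a supermartingale, and case (3) has probability at most $s^{3\gamma/2}$.

Consider case (4). Since $\partial\rho_Y\circ A=\partial\rho_Z$, the process $h$ has no martingale part:
$$
h'=\sum_k\bigl(\hh\rho_Z(E_k)-\hh\rho_Y(AE_k)\bigr).
$$
By (\ref{glaeser}) and the Cauchy--Schwarz inequality, and because $\delta(Z),|V|\leq\eps$,
$$
h'\geq-C_1hq-Cs^{1-\gamma}J',\qquad\mbox{where}\quad J_t=\int_0^t\bigl(\eps^{-1/2}\ee+\eps^{1/2}q\bigr)(Z).
$$
It\^o's formula for $b_\eps(Z)$ and (\ref{barrier}) give $\E\int_0^\tau\ee(Z)\leq\eps(3+C\,\E Q_\infty)\leq C\eps$. Hence $\E J_\tau\leq C\eps^{1/2}=Cs^{3\gamma}$. On the other hand, integrating the inequality for $(he^{C_1Q})'$ gives, in case (4),
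$$
s^{1+\gamma/2}\geq h_\tau e^{C_1Q_\tau}\geq\tfrac12\kappa s-Cs^{1-3\gamma/2}J_\tau .
$$
For small $s$, this forces $J_\tau\geq c\kappa s^{3\gamma/2}$. By Markov's inequality, case (4) has probability at most $C_\kappa s^{3\gamma/2}$.
\end{proof}

\subsection{Construction of supersolutions}

We first use a finite difference version of (\ref{eigen}), at one scale $s$.

\begin{lemma}\label{onescale}
Let $p\in\partial\Omega$ and $\frac12<\alpha<1$. There are a neighborhood $U$ of $p$, a number $R_0>0$ and, for all small $s$, smooth functions $u_s\geq0$ on $\Omega\cap U$ such that
\begin{enumerate}
\item[(i)] $Lu_s\leq(n+1)u_s$;
\item[(ii)] $u_s\geq\frac12$ where $\delta\leq s/(16\log(1/s))$;
\item[(iii)] if $24s\leq R\leq R_0$, then $u_s\leq CR^\beta+C(s/R)^\alpha\log(1/R)$ where $\delta\geq R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu=\nu(p)$. We work in the Euclidean ball of radius $3\vartheta$ about $p$, and $U$ will be the ball of radius $\vartheta$. Here $\vartheta$ is so small that $\nu\circ\pi$ is close to $\nu$, in a way depending on $\alpha$. Let $\chi\geq0$ be a smooth function with compact support in the unit disc of $\C$ and with integral $1$. Put
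$$
\ffi_s(z)=\int_{\C}\ffi\bigl(z+s(\xi-2)\nu\bigr)\chi(\xi)\,d\xi,\qquad u_s=\ffi-\ffi_s+C_0s^\beta .
$$
Proposition \ref{mono} applies to the vectors $s(\xi-2)\nu$ with $\kappa=\frac14$. So $u_s\geq0$ for a suitable $C_0$.

Let $0<\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of $\hh\ffi_s$ with respect to $g$. By (\ref{MA}) and the concavity of $\log\det$,
\begin{equation}\label{product}
\lambda_1\cdots\lambda_n\geq e^{(n+1)(\ffi_s-\ffi)}\geq e^{-(n+1)u_s}.
\end{equation}
Therefore $Lu_s=n-\sum\lambda_j\leq-\sum\log\lambda_j\leq(n+1)u_s$, which is (i).

\smallskip

We turn to (ii). At the points $z+s(\xi-2)\nu$ we have $\delta\geq cs$, so $|\ffi|\leq C\log(1/s)$. Moving two derivatives onto $\chi$ gives $\hh\ffi_s(\nu)\leq Cs^{-2}\log(1/s)$. By Cauchy--Schwarz, $g(\nu)\Gamma(\delta)\geq|\partial\rho(\nu)|^2\geq c$. Hence
\begin{equation}\label{smallest}
\lambda_1\leq Cs^{-2}\log(1/s)\,\Gamma(\delta).
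\end{equation}
Let $\eps=s/\log(1/s)$. Suppose that $z_0\in\Omega\cap U$, $\delta(z_0)\leq\eps/16$ and $u_s(z_0)<\frac12$. Consider
$$
\Psi=u_s+b_\eps+\vartheta^{-2}|z-z_0|^2\qquad\mbox{on }\{0<\delta\leq\eps,\ |z-z_0|\leq\vartheta\}.
$$
We have $\Psi(z_0)<1$. On the other hand, $\Psi\geq1$ where $\delta=\eps$ or $|z-z_0|=\vartheta$, and $\Psi\to\infty$ at $\partial\Omega$. So $\Psi$ has an interior minimum, at which $u_s<1$. At that point, (\ref{barrier}) and $q\leq C$ give
$$
0\leq L\Psi\leq C-\sum\lambda_j-\eps^{-2}\Gamma(\delta).
$$
Thus all the $\lambda_j$ are bounded and $\Gamma(\delta)\leq C\eps^2$. By (\ref{smallest}), $\lambda_1\leq C/\log(1/s)$. For small $s$, this contradicts (\ref{product}).

\smallskip

For (iii), let $\delta(z)\geq R$ and $z'=z-\xi_0\nu$, with $|\xi_0|\leq3s\leq R/8$. The function
$$
F(\xi)=\ffi(z'+\xi\nu)-\ffi(z')
$$
is subharmonic on the disc $|\xi|\leq R/2$, and $F\leq C\log(1/R)$ there. Since $\pi/(2\alpha)>\pi/2$, Proposition \ref{mono} gives $F\leq CR^\beta$ outside the sector $|\arg\xi|<\pi/(2\alpha)$. In this sector, the harmonic measure of the arc $|\xi|=R/2$ is at most $C(|\xi|/R)^\alpha$. Consequently
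$$
\ffi(z)-\ffi(z')=F(\xi_0)\leq CR^\beta+C(s/R)^\alpha\log(1/R).
$$
Taking $\xi_0=s(2-\xi)$ and integrating against $\chi(\xi)$, we obtain (iii).
\end{proof}

We now join the scales together.

\begin{proposition}\label{super}
Let $p\in\partial\Omega$ and $\frac12<\alpha<1$. There are a neighborhood $U$ of $p$ and a smooth function $\mu$ on $\Omega\cap U$ such that
$$
L\mu\leq(n+1)\mu,\qquad\mu\geq\delta^{-\alpha}.
$$
\end{proposition}

\begin{proof}
Choose $\alpha<\alpha_1<\alpha_2<1$, and let $\delta_j=e^{-j^2}$. Apply Lemma \ref{onescale} with the exponent $\alpha_2$, with $s=s_j=j^3\delta_j$ and with $R=\delta_{j-1}/2$. For $j\geq j_0$, with $j_0$ large, it gives
$$
u_{s_j}\geq\tfrac12\ \mbox{ where }\delta\leq2\delta_j,\qquad u_{s_j}\leq e^{-2\alpha_1j}\ \mbox{ where }\delta\geq\delta_{j-1}/2 .
$$
Put $c_{j_0}=1$, $c_{j+1}=\frac18e^{2\alpha_1j}c_j\geq4c_j$ and $v_j=c_j(1+e^{2\alpha_1j}u_{s_j})$. Then $Lv_j\leq(n+1)v_j$ and $v_j\geq c_j$. Moreover,
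\begin{equation}\label{switch}
v_j\geq4c_{j+1}\ \mbox{ where }\delta\leq2\delta_j,\qquad v_j\leq2c_j\ \mbox{ where }\delta\geq\delta_{j-1}/2 .
\end{equation}

Let $m$ be a smooth concave function with $m(t)=t$ for $t\leq\frac12$ and $m(t)=1$ for $t\geq2$. The regularized minimum $\mathfrak m(x,y)=y\,m(x/y)$ is concave, nondecreasing in each variable and homogeneous of degree one. It therefore takes two positive supersolutions of $L-(n+1)$ to a supersolution. Define
$$
\mu=\mathfrak m(v_j,v_{j+1})\qquad\mbox{on }U\cap\{\delta_j\leq\delta\leq\delta_{j-1}\}.
$$
By (\ref{switch}), this equals $v_j$ near $\{\delta=\delta_{j-1}\}$ and $v_{j+1}$ near $\{\delta=\delta_j\}$. So $\mu$ is a smooth supersolution on $U\cap\{0<\delta<\delta_{j_0}\}$. On the $j$-th layer,
$$
\mu\geq c_j=e^{\alpha_1j^2+O(j)}\geq c\,\delta_j^{-\alpha}\geq c\,\delta^{-\alpha}.
$$
It remains to shrink $U$ and to multiply $\mu$ by a constant.
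\end{proof}

\subsection{The rate of approach to the boundary}\label{secspeed}

\begin{proposition}\label{speed}
Fix $z\in\Omega$, and let $x_t=\log(1/\delta(Z_t))$. As $t\to\infty$ through the integers,
$$
\frac{x_t}t\to n\qquad\mbox{and}\qquad\frac{\ffi(Z_t)}t\to n\qquad\mbox{in }L^1(\P_z).
$$
\end{proposition}

\begin{proof}
Take $\alpha$, $U$ and $\mu$ as in Proposition \ref{super}, and let $T$ be the exit time of $Z$ from $\Omega\cap U$. The function $f=\log\mu$ satisfies
\begin{equation}\label{riccati}
Lf+\Gamma(f)\leq n+1,\qquad f\geq\alpha\log(1/\delta)\geq0 .
\end{equation}
For $t<T$, put
$$
\Delta_t=f(Z_t)-f(Z_0),\qquad I_t=\int_0^tLf(Z),\qquad S_t=\int_0^t\Gamma(f)(Z).
$$
Then $M_t=\Delta_t-I_t$ is a local martingale with quadratic variation $2S_t$, and (\ref{riccati}) gives $S_t\leq(n+1)t-\Delta_t+M_t$. Almost surely on $\{T=\infty\}$, the law of large numbers for martingales gives $M_t=o(S_t)+O(1)$. Since $\Delta_t$ is bounded below, we get $S_t=O(t)$, and then
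\begin{equation}\label{forward}
I_t=\Delta_t+o(t),\qquad S_t\leq(n+1)t-\Delta_t+o(t).
\end{equation}

We now reverse time. The exponential local martingale of $-nM$ satisfies
$$
\E_y\bigl[\exp(-n\Delta_t+nI_t-n^2S_t);\ t<T\bigr]\leq1 .
$$
Let $\varpi=\delta^{-\alpha}e^{-(n+1)\ffi}$, and integrate this inequality against $\varpi(y)\,d\vol(y)$. Since the heat kernel is symmetric, the measure $\int\P_y\,d\vol(y)$ on paths of duration $t$ is invariant under time reversal. Reversal exchanges $Z_0$ and $Z_t$ and changes the sign of $\Delta_t$. It preserves $I_t$, $S_t$ and the event $\{t<T\}$. Hence
$$
\int\E_y\bigl[\varpi(Z_t)\exp(n\Delta_t+nI_t-n^2S_t);\ t<T\bigr]\,d\vol(y)\leq\int_\Omega\delta^{-\alpha}dz<\infty .
$$
Multiply by $t^{-2}$ and sum over the integers $t\geq1$. We find that, for almost every $y\in\Omega\cap U$ and $\P_y$-almost surely on $\{T=\infty\}$,
$$
\alpha x_t-(n+1)\ffi(Z_t)+n\Delta_t+nI_t-n^2S_t\leq2\log t+O(1).
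$$
By (\ref{forward}), this implies
$$
\alpha x_t+(n^2+2n)\Delta_t-(n+1)\ffi(Z_t)\leq n^2(n+1)t+o(t).
$$
Since $\Delta_t\geq\alpha x_t-O(1)$, division by $n+1$ gives
\begin{equation}\label{keyalpha}
\alpha(n+1)x_t-\ffi(Z_t)\leq n^2t+o(t).
\end{equation}

Cover $\partial\Omega$ by finitely many of the sets $U$. By Lemma \ref{BM}, almost every path started at $z$ stays in one of them after some integer time $k\geq1$. The law of $Z_k$ is absolutely continuous for each fixed $k$. So, by the Markov property, (\ref{keyalpha}) holds $\P_z$-almost surely. Since $\ffi(Z_t)\leq x_t+C$, it shows that $x_t=O(t)$. We may therefore let $\alpha\to1$ along a sequence, and we obtain almost surely
\begin{equation}\label{key}
(n+1)\bigl(x_t-\ffi(Z_t)\bigr)+n\bigl(\ffi(Z_t)-nt\bigr)\leq o(t).
\end{equation}

By Lemmas \ref{basic} and \ref{BM}, the variables $x_t/t$ and $\ffi(Z_t)/t$ are bounded in $L^2$. So the positive part of the left side of (\ref{key}) has expectation $o(t)$. Its first term is bounded below by a constant, and its second term has constant expectation. It follows that the first term is $o(t)$ in $L^1$. Then the positive part of the second term is $o(t)$ in $L^1$, and hence so is the second term itself.
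\end{proof}

\begin{theorem}\label{strict}
For every $z\in\Omega$, we have $\P_z\{Z_\infty\in\Sigma\}=1$.
\end{theorem}

\begin{proof}
Let $t$ be a large integer and write $\delta_t=\delta(Z_t)$. By Proposition \ref{speed}, with probability tending to one,
$$
x_t\geq t\qquad\mbox{and}\qquad(n+1)\bigl(x_t-\ffi(Z_t)\bigr)\leq x_t/5 .
$$
On this event, (\ref{volume}) gives
$$
\ell(\pi(Z_t))\geq c\,\delta_t^{1/5}-\delta_t^{1/3}\geq\delta_t^{1/4}.
$$
Apply Lemma \ref{peak} at the point $Z_t$, with $K=\delta_t^{-1/8}$. With conditional probability at least $1-Ce^{-t/16}$, we have $|Z_\infty-\pi(Z_t)|\leq\delta_t^{5/16}$. As $\ell$ is Lipschitz, this implies $\ell(Z_\infty)\geq\delta_t^{1/4}-C\delta_t^{5/16}>0$. Let $t\to\infty$.
\end{proof}

\subsection{The Poisson formula}

We can now give the complete statement.

\begin{mth}\label{mainth}
Let $\Omega\subset\C^n$, $n\geq2$, be a bounded pseudoconvex domain with $C^\infty$ boundary.
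\begin{enumerate}
\item[(i)] There is a Borel function $P>0$ on $\Omega\times\Sigma$, harmonic in the first variable, such that $\omega_z=P(z,\cdot)\,\sigma|_\Sigma$ for all $z$. In particular, the support of $\omega_z$ is the Shilov boundary.
\item[(ii)] The map $f\mapsto Pf=\int_\Sigma P(\cdot,\zeta)f(\zeta)\,d\sigma(\zeta)$ is an isometry of $L^\infty(\Sigma,\sigma)$ onto the space of bounded harmonic functions.
\item[(iii)] $Pf$ has admissible limit $f(\zeta)$ at almost every $\zeta\in\Sigma$.
\item[(iv)] If $f$ is bounded and continuous on $\Sigma$, then $Pf$ is the unique bounded harmonic function that extends continuously to $\Omega\cup\Sigma$ with boundary values $f$.
\end{enumerate}
\end{mth}

\begin{proof}
By Theorem \ref{strict} and Proposition \ref{ac}, $\omega_z$ is equivalent to $\sigma|_\Sigma$. So, for each $z$, the quotients
$$
\omega_z\bigl(B(\zeta,1/k)\bigr)\big/\sigma\bigl(B(\zeta,1/k)\bigr)
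$$
converge to the positive density $d\omega_z/d\sigma$ for almost every $\zeta\in\Sigma$. For $\zeta$ outside one null set, they converge for all $z$ in a countable dense subset of $\Omega$. They are positive and harmonic in $z$, so by the gradient estimate they converge locally uniformly. Let $P(z,\zeta)$ be the limit, and put $P(\cdot,\zeta)=1$ on the null set. This proves (i).

Let $\zeta\in\Sigma$ be a Lebesgue point of $f$, and let $z\to\zeta$ with $d(\zeta,z)<A\delta(z)$. For fixed $K$, the ball $B(\pi(z),K\delta(z))$ lies in $B'=B(\zeta,C(K+A)\delta(z))$. By Proposition \ref{ac} and Lemma \ref{peak},
$$
|Pf(z)-f(\zeta)|\leq C\delta(z)^{-n}\int_{B'}|f-f(\zeta)|\,d\sigma+C\|f\|_\infty K^{-1/2}.
$$
The first term tends to $0$, and $K$ is arbitrary. This proves (iii), and shows that $f\mapsto Pf$ is an isometry.

Let $u$ be bounded and harmonic, and fix $z_0\in\Omega$. By Theorem \ref{strict} and Proposition \ref{tail}, $u_\infty$ is a limit in $\P_{z_0}$-probability of functions of $Z_\infty$. So there is a bounded Borel function $f$ with $u_\infty=f(Z_\infty)$, $\P_{z_0}$-almost surely. The nonnegative harmonic function $z\mapsto\E_z|u_\infty-f(Z_\infty)|$ vanishes at $z_0$, hence everywhere. Thus $u(z)=\E_zu_\infty=Pf(z)$, which proves (ii).

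Finally, Lemma \ref{peak} shows that $\omega_z$ converges weakly to the point mass at $\zeta$ when $z\to\zeta\in\Sigma$. This gives the continuity in (iv). Uniqueness follows from (ii) and (iii).
\end{proof}

\subsection{Optimality of the result}

In Theorem \ref{mainth}(ii), the set $\Sigma$ cannot be replaced by the whole Shilov boundary. Consider
$$
\Omega=\bigl\{z\in\C^2:\ |z_1|<1,\ |z_2|^2<\exp\bigl(-v(\log|z_1|^2)\bigr)\bigr\},
$$
where $v$ is smooth and convex on $(-\infty,0)$ and equals $-\log(1-e^t)$ outside a compact interval. This is a smooth pseudoconvex domain whose Levi form vanishes exactly where $v''$ does. We may choose $v$ so that the zero set of $v''$ is a Cantor set of positive length. Then $\overline\Sigma=\partial\Omega$, but $\partial\Omega\setminus\Sigma$ has positive area and no harmonic measure.

The regularity of the boundary cannot be lowered to Lipschitz, even for convex domains. On the bidisc, $Z$ is a pair of independent Brownian motions, and harmonic measure lives on the torus, which has no area. On an irreducible symmetric domain of rank at least two, the bounded harmonic functions are parametrized by the Furstenberg boundary \cite{Fu}, which is strictly larger than the Shilov boundary. This is why a system of equations is needed there. We do not know the least regularity for which Theorem \ref{mainth} holds.

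\appendix
\section{A lemma about the Levi form}

We keep the notation of Section \ref{secnot}.

\begin{lemma}\label{levi}
Let $z,w\in\Omega$ be close to $\partial\Omega$ and to each other, and let $A=A(z,w)$. For all $X\in\C^n$,
\begin{multline}\label{glaeser}
|\hh\rho_w(AX)-\hh\rho_z(X)|\leq C|\rho(w)-\rho(z)||X|^2\\
+C|w-z|\,|X|\Bigl(\Lambda_z(X)^{1/2}+|\partial\rho_z(X)|+\bigl(\delta(z)+|w-z|\bigr)|X|\Bigr).
\end{multline}
Moreover, (\ref{barrier}) holds for small $\eps$.
\end{lemma}

\begin{proof}
The form $\hh\rho_z-\hh\rho_{\pi(z)}$ vanishes for $z\in\partial\Omega$, and the form $\hh\rho_{\pi(z)}-\Lambda_z$ vanishes on $\ker\partial\rho_z$. We can therefore write
\begin{equation}\label{decomp}
\hh\rho_z(X)=\Lambda_z(X)+\rho(z)R_z(X)+\Re\bigl(\partial\rho_z(X)\,\overline{l_z(X)}\bigr),
\end{equation}
where the Hermitian form $R_z$ and the linear form $l_z$ depend smoothly on $z\in\uu$.

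Let $|X|=1$. The points $(z,X)$ and $(w,AX)$ are at distance at most $C|w-z|$. We compare the three terms of (\ref{decomp}) at these points.

By pseudoconvexity, $\Lambda$ is a nonnegative smooth function on $\uu\times\C^n$. It therefore satisfies Glaeser's inequality $|\nabla\Lambda|\leq C\Lambda^{1/2}$ on compact subsets. So the first term changes by at most $C|w-z|\Lambda_z(X)^{1/2}+C|w-z|^2$. The second term changes by at most $C|\rho(w)-\rho(z)|+C\delta(z)|w-z|$. Since $\partial\rho_w(AX)=\partial\rho_z(X)$, the third term changes by at most $C|w-z||\partial\rho_z(X)|$. This proves (\ref{glaeser}).

Next, (\ref{decomp}) gives $L\delta\leq-\sum\Lambda(E_k)+C\delta q+C(q\,\Gamma(\delta))^{1/2}$. Where $\delta\leq\eps$, it follows that
$$
\eps Lb_\eps=\Bigl(4-\frac{2\delta}\eps\Bigr)L\delta-\frac2\eps\Gamma(\delta)\leq-\sum_k\Lambda(E_k)-\frac1\eps\Gamma(\delta)+C\eps q .
$$
Both inequalities in (\ref{barrier}) are consequences of this one.
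\end{proof}

\end{document}
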